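# The logarithmic Gauss curvature flow with oblique boundary conditions: convexity of the domain is necessary and sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnürer and Schwetlick proved that the non-parametric logarithmic Gauss curvature flow converges to a translating solution if the domain is uniformly convex and the boundary vector field is $C^1$-close to the normal. We prove convergence, at an exponential rate, for every smooth bounded convex domain and every smooth oblique vector field, in all dimensions. We also show that the conclusion fails, for suitable initial data, on every non-convex domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set with smooth boundary and inner unit normal $\nu$. Let $\beta$ be a smooth vector field on $\partial\Omega$ with $\beta\cdot\nu>0$, and let $f\in C^\infty(\overline\Omega\times\mathbb R^n)$ be positive. As in [SS], a function is *strictly convex* if its Hessian is positive definite on $\overline\Omega$. A pair $(\varphi,u_0)$ is *admissible* if $u_0\in C^\infty(\overline\Omega)$ is strictly convex and $D_\beta u_0=\varphi$ on $\partial\Omega$. We study

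$$
u_t=\log\det D^2u-\log f(x,Du)\ \text{ in }\Omega,\qquad D_\beta u=\varphi\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0. \tag{P}
$$

The choice $f=(1+|Du|^2)^{(n+2)/2}$ gives the logarithmic Gauss curvature flow. Translating solutions $u(x)+vt$ correspond to solutions $(v,u)$ of

$$
\det D^2u=e^vf(x,Du)\ \text{ in }\Omega,\qquad D_\beta u=\varphi\ \text{ on }\partial\Omega. \tag{E}
$$

### Previous results

Schnürer and Schwetlick [SS] proved that for admissible data the solution of (P) exists for all time and converges smoothly to a translating solution, under two hypotheses:

1. all principal curvatures of $\partial\Omega$ are positive;
2. $\|\beta-\nu\|_{C^1}$ is small.

To my knowledge this is the best previous result for (P). Related flows were studied in [SSm], and exponential convergence for the second boundary value problem was proved in [AK].

Both hypotheses come from the elliptic theory. Lions, Trudinger and Urbas [LTU] treated $\beta=\nu$ on uniformly convex domains, and Urbas [U2] treated fields close to $\nu$. The results of Li [Li] and Jiang–Trudinger [JT2] also require uniform convexity, together with structural conditions such as strong monotonicity in $u$ or uniform concavity of the boundary operator in $Du$.

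More is known in the plane [U1, W]. In particular, for $f=f(x)$, Jian and Tu [JTu] proved global $C^{2,\alpha}$ regularity of solutions of the elliptic problem on convex planar domains with general oblique $\beta$. For $n\ge3$ their theorem *assumes* a quadratic upper bound for the solution along the boundary. Some assumption is needed, because there are singular solutions of Pogorelov type; see [W], [JTu] and the final remarks of [JT1].

### New results

We remove hypothesis 2 and replace hypothesis 1 by convexity. The boundary may contain segments or flat pieces.

**Theorem 1.** *Let $\Omega$ be convex. For every $\beta$ and $f$ as above and every admissible pair, (P) has a unique strictly convex solution*
$$u\in C^{2,1}(\overline\Omega\times[0,\infty))\cap C^\infty(\overline\Omega\times(0,\infty)).$$
*It satisfies $C^{-1}I\le D^2u\le CI$ uniformly in time. There are a smooth strictly convex solution $(v,u_\infty)$ of (E) and a constant $\gamma>0$ such that*
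$$\|u(\cdot,t)-vt-u_\infty\|_{C^k(\overline\Omega)}\le C_ke^{-\gamma t}\qquad(t\ge1,\ k\ge0).$$

Here $C^{2,1}$ means two continuous derivatives in $x$ and one in $t$. The class of domains in Theorem 1 cannot be enlarged.

**Theorem 2.** *Suppose that $\Omega$ is not convex. For every $\beta$ and $f$ as above there is an admissible pair such that (E) has no strictly convex solution in $C^2(\overline\Omega)$, for any $v$. For this pair, $D^2u$ is unbounded on the maximal existence interval of (P).*

We also obtain an exact solvability criterion for (E).

**Corollary 3.** *Let $\Omega$ be convex and $\varphi\in C^\infty(\partial\Omega)$. Then (E) has a smooth strictly convex solution if and only if some strictly convex $\underline u\in C^\infty(\overline\Omega)$ satisfies $D_\beta\underline u\ge\varphi$. This holds, for example, whenever $\varphi<0$. The constant $v$ is unique, and $u$ is unique up to an additive constant.*

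Thus the existence of $u_0$, which (P) requires anyway, already excludes singularities. For instance, suppose that a $C^1$ function is affine on a chord and that $\beta$ points along the chord at both ends. Then no strictly convex function has the same oblique data.

### Method

The classical proofs first bound $u_{\beta\beta}$ on the boundary, using a barrier that needs uniform convexity. We reverse the order. Let $d$ be the distance to the boundary.

- Section 3 bounds $D^2u$ by $C/d$ plus a multiple of its tangential part. The proof is geometric.
- Section 4 bounds the tangential part, with no information on the boundary values of $u_{\beta\beta}$. It compares $(D^2u)^{-1}$ with an *indefinite* tensor.
- Section 5 then bounds $u_{\beta\beta}$.

We use several known ideas: Caffarelli's normalization of sections, Pogorelov's interior estimate, Glaeser's inequality, and the tensor maximum principle with a chosen extension of the null vector, as in [A]. Weights built from a convex function minus $u$ appear in [U2, SS]. The indefinite tensor was suggested by Krylov's barriers [K], in which the transversal term has the opposite sign. That a tangential bound is the decisive one agrees with the conditional theorem of [JTu], which we do not use.

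## 2. Preliminaries

Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Fix $\delta_0>0$ so that $d$ is smooth on $\{|d|\le2\delta_0\}$ and every boundary point has an interior tangent ball of radius $\delta_0$. In this strip put $\nu=Dd$ and $\Pi=I-\nu\otimes\nu$. Vectors orthogonal to $\nu$ are called tangential.

After dividing $\beta$ and $\varphi$ by $\beta\cdot\nu$, we extend $\beta$ smoothly to $\overline\Omega$ so that
$$\beta\cdot\nu=1\quad\text{on }\{0\le d\le\delta_0\}.$$
Vector subscripts denote contractions with Euclidean derivatives. For example, $u_{\beta\tau}=u_{ij}\beta^i\tau^j$ and $\nu_z=D^2d\,z$.

In Sections 2–5, $\Omega$ is convex and $u\in C^{2,1}(\overline\Omega\times[0,T])$ is a strictly convex solution of (P), smooth for $t>0$. Positive constants $c,C,C_0,C_1,C_2$ depend only on $\Omega,\beta,f,u_0$. No constant depends on $T$. Put
$$U=D^2u,\qquad a=U^{-1},\qquad \lambda=\operatorname{tr}U,\qquad \mathcal T=\operatorname{tr}a,$$
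$$F=\log f,\qquad \mathcal L=a^{ij}\partial_{ij}-F_{p_k}\partial_k-\partial_t .$$

The first order estimates are known [SS, JTu]. We include a short proof.

**Lemma 2.1.** *We have $|u_t|\le C_0$, $|Du|\le C$ and $c\le\det U\le C$. In particular $\lambda,\mathcal T\ge c$.*

*Proof.* Since $\mathcal Lu_t=0$ and $D_\beta u_t=0$, the maximum principle bounds $u_t$.

At a fixed time, $u$ attains its maximum at some $y\in\partial\Omega$, and there $Du=\varphi\nu$. Convexity gives $\operatorname{osc}u\le\operatorname{diam}\Omega\cdot\sup|\varphi|$.

At any boundary point, comparing $u$ with its tangent plane on the interior tangent ball gives $\delta_0(|Du|+u_\nu)\le\operatorname{osc}u$. Also
$$|u_\nu|=\big||\beta|^{-2}\varphi+Du\cdot(\nu-|\beta|^{-2}\beta)\big|\le C+\sqrt{1-|\beta|^{-2}}\,|Du|.$$
So $|Du|\le C$ on $\partial\Omega$, and hence in $\Omega$ by convexity. The equation now bounds $\det U$. ∎

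Write $|z|_U^2=U(z,z)$ and $|\zeta|_a^2=a(\zeta,\zeta)$. We will often use
$$|\zeta\cdot z|\le|\zeta|_a|z|_U,\qquad |Uz|\le\sqrt\lambda\,|z|_U,\qquad |z|_U\le\sqrt\lambda\,|z|.$$
On $\{0\le d\le\delta_0\}$ define
$$\mu=\max\{u_{\tau\tau}:|\tau|=1,\ \tau\perp\nu\},\qquad \mathcal H=-a^{ij}d_{ij}.$$

Since $\Omega$ is convex, $d$ is concave on $\mathbb R^n$. Hence $0\le\mathcal H\le C\mathcal T$. For a unit vector $e$, the function $-d_{ee}$ is nonnegative and smooth on $\{|d|\le2\delta_0\}$. Taylor's formula therefore gives Glaeser's inequality $|Dd_{ee}|\le C\sqrt{-d_{ee}}$ on $\{|d|\le\delta_0\}$. Also $d_{ez}^2\le d_{ee}d_{zz}$. Summing over an eigenbasis of $a$ and using Cauchy–Schwarz, we get

$$
|\nu_z|_a^2\le C\mathcal H|z|^2,\qquad |a^{ij}d_{ijz}|\le C\sqrt{\mathcal T\mathcal H}\,|z|. \tag{2.1}
$$

Fix $x_*\in\Omega$ and define the bounded functions
$$G=\beta\cdot D(u-u_0),\qquad \omega=u_0(x)-u(x,t)+u(x_*,t).$$
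On $\partial\Omega$ we have $G=0$ and $\omega_\beta=0$. From $\mathcal Lu_k=F_{x_k}$ and $D^2u_0\ge cI$ we obtain

$$
\mathcal L|Du|^2\ge2\lambda-C,\qquad |\mathcal LG|\le C\mathcal T,\qquad \mathcal L\omega\ge c\mathcal T-C. \tag{2.2}
$$

At a given point, let $\xi=e_1,e_2,\dots,e_n$ be a $U$-orthonormal basis, and put $X_{ki}=u_{\xi e_ke_i}$. Differentiating the equation twice in the constant direction $\xi$ gives

$$
\mathcal Lu_{\xi\xi}=|X|^2+R,\qquad \mathcal L\log u_{\xi\xi}=\sum_{k\ge2}\sum_iX_{ki}^2+R,\qquad |R|\le C(|\xi|^2+\lambda). \tag{2.3}
$$

Finally, $DG=U\beta+O(1)$, so $G_\beta=u_{\beta\beta}+O(1)$. On $\partial\Omega$, the condition $G=0$ gives $G_\tau=0$ and $G_{\tau\tau}=G_\beta d_{\tau\tau}$ for unit tangential $\tau$. Also $G_{\tau\tau}=u_{\beta\tau\tau}+2\beta_\tau\cdot U\tau+O(1)$. Therefore, on $\partial\Omega$,

$$
\begin{gathered}
|u_{\beta\tau}|\le C,\qquad |U\tau|\le C(1+\mu),\qquad |U\beta|\le C(1+u_{\beta\beta}),\\
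|u_{\beta\tau\tau}|\le C(1+\mu+u_{\beta\beta}).
\end{gathered}\tag{2.4}
$$

## 3. A transversal estimate

**Proposition 3.1.** *There are $\delta\in(0,\delta_0]$ and $C_1$, depending only on the data, such that*
$$\lambda\le C_1\left(\frac1d+\mu\right)\qquad\text{at every point with }0<d\le\delta.$$

Fix a point of $\Omega$ and a time $t_0$. Take the point as the origin and put $\rho=d(0)$. Let
$$w(x)=u(x,t_0)-u(0,t_0)-Du(0,t_0)\cdot x,$$
$$h=\min_{\partial\Omega}w,\qquad \Sigma_r=\{x\in\overline\Omega:w(x)\le r\}.$$
The gradient bound gives $0<h\le C\rho$ and $B_{ch}\subset\Sigma_h$. Also $w=h$ on $\partial\Sigma_h$.

We use the standard normalization of $\Sigma_h$; see [Gu]. By John's lemma there is an ellipsoid $E$ centred at $0$ such that $z_0+\frac1{2n}E\subset\Sigma_h\subset z_0+\frac12E$ for some $z_0$. Then

$$
|E|^2\le Ch^n,\qquad \Sigma_{h/2}+cE\subset\Sigma_h\subset E. \tag{3.1}
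$$

The volume bound follows by comparison with a quadratic polynomial. The last inclusion holds because $0\in\Sigma_h$. The other inclusion follows from Aleksandrov's estimate
$$|g(x)|^n\le C_n(\operatorname{diam}D)^{n-1}\operatorname{dist}(x,\partial D)\int_D\det D^2g$$
for a convex function $g$ vanishing on the boundary of a convex body $D$. We apply it to $(w-h)/h$ in coordinates in which $E$ is the unit ball.

Let $\|\cdot\|$ be the norm with unit ball $E$, and let $\|\cdot\|_*$ be its dual. Note that $\|x\|\le C|x|/h$.

**Lemma 3.2.** *For every vector $e$, we have $u_{ee}(0,t_0)\le C(h\|e\|^2+|e|^2)$.*

*Proof.* This is Pogorelov's estimate. Choose a linear map $M$ with $|M^{-1}x|^2=\|x\|^2+|x|^2/h$. Then $|M|\le\sqrt h$ and $h|M^{-1}|\le C$. For $Mz\in\overline\Omega$ and $-t_0/h\le s\le0$, set
$$V(z,s)=h^{-1}\big[u(Mz,t_0+hs)-u(0,t_0)-Du(0,t_0)\cdot Mz\big].$$
Then $|V_s|\le C_0$ and $V_s=\log\det D^2V-\widetilde F(z,DV)$. The first and second derivatives of $\widetilde F$ are bounded by $C$ along the solution. At $s=-t_0/h$ we have $|D^2V|\le C$.

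Let $\eta=\frac12-V+2C_0s$, so that $\eta\le\frac12-V(z,0)-C_0|s|$. Where $\eta>0$, we therefore have $Mz\in\Sigma_{h/2}$ and $C_0|s|\le\frac12$. By (3.1), $|V(\cdot,s)|\le\frac32$ on $B_c(z)$. Convexity gives $|DV(z,s)|\le C$. Thus the linearized operator of the rescaled equation, applied to $\eta$, is bounded on $\{\eta>0\}$.

Maximize $\eta^ke^{\kappa|DV|^2/2}V_{\xi\xi}$ over $\{\eta\ge0\}$ and unit vectors $\xi$, with constants $\kappa$ and $k\ge2$ chosen below. We may assume that the maximum occurs at $s>-t_0/h$, that $D^2V$ is diagonal there, and that $V_{\xi\xi}=V_{11}\ge1$. Then
$$\frac{k\eta_i}\eta+\frac{V_{11i}}{V_{11}}+\kappa V_iV_{ii}=0 .$$
The analogues of (2.2) and (2.3) for $V$ give
$$0\ge-\frac{Ck}\eta-k\sum_i\frac{\eta_i^2}{\eta^2V_{ii}}+\sum_{i\ge2}\frac{V_{11i}^2}{V_{ii}V_{11}^2}+(\kappa-C)\Delta V-C\kappa .$$
By the first order condition,
$$k\sum_{i\ge2}\frac{\eta_i^2}{\eta^2V_{ii}}\le\sum_{i\ge2}\frac{V_{11i}^2}{V_{ii}V_{11}^2}+\frac{C\kappa^2}k\Delta V .$$
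Choose $\kappa$ large and then $k$ large. We obtain $V_{11}\le C/\eta+C/(\eta^2V_{11})$, so $\eta V_{11}\le C$ and the maximum is bounded. Since $\eta(0,0)=\frac12$, it follows that $|D^2V(0,0)|\le C$. This is the claim. ∎

For $y\in\partial\Omega$ let $\ell(y)=-y\cdot\nu(y)$. This is the distance from $0$ to the tangent plane at $y$, so $\ell\ge\rho$. Put
$$E^*=\{p:\|p\|_*\le h/2\},\qquad w_p(x)=w(x)-p\cdot x.$$
Since $|E|\,|E^*|=c_nh^n$, (3.1) gives $|E|\le C|E^*|$.

If $w(x)\ge h$, then $hx/w(x)\in\Sigma_h$ by convexity, so $h\|x\|\le w(x)$. Hence for $p\in E^*$ and $x\in\overline\Omega$,

$$
|p|\le C,\qquad \|x\|\le\max\{1,2w_p(x)/h\},\qquad \frac h2\le\min_{\partial\Omega}w_p\le\frac{3h}2. \tag{3.2}
$$

If $y$ minimizes $w_p$ on $\partial\Omega$, then $Dw_p(y)=-s\nu(y)$ for some $s$. Convexity gives $0=w_p(0)\ge w_p(y)-s\ell(y)$, so $s>0$.

**Lemma 3.3.** *There are $p\in E^*$ and a minimizer $y$ of $w_p$ on $\partial\Omega$ for which $s\le Ch/\rho$.*

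*Proof.* Define $\Phi(y,s)=Dw(y)+s\nu(y)$ on $\partial\Omega\times\mathbb R$. Let $\mathcal A$ be the compact set of pairs $(y,s)$ such that $p=\Phi(y,s)$ lies in $E^*$ and $y$ minimizes $w_p$ on $\partial\Omega$. Then $\Phi(\mathcal A)=E^*$. The Jacobian of $\Phi$ is
$$J(y,s)=\left|\det\big((D^2w+sD^2d)|_{T_y\partial\Omega}\big)\right|.$$

Let $(y,s)\in\mathcal A$ and $0<s'<s$. Write $p=\Phi(y,s)$ and $p'=\Phi(y,s')$. We need three facts.

(i) *$J(y,s')\ge J(y,s)$.* Indeed, minimality gives $D^2w+sD^2d\ge0$ on $T_y\partial\Omega$, and $D^2d\le0$.

(ii) *The vector $p'$ determines $(y,s')$.* The function $w_{p'}$ is a strict convex combination of $w_p$ and $w_{Dw(y)}$. Hence $y$ is its unique minimizer on $\partial\Omega$.

(iii) *$p'\in Dw(\Omega\cap3E)$.* Since $Dw_{p'}(y)=-s'\nu(y)$, the minimum of $w_{p'}$ on $\overline\Omega$ is attained at an interior point $x'$, and $Dw(x')=p'$. As $(x'-y)\cdot\nu(y)\ge0$,
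$$w_p(x')=w_{p'}(x')-(s-s')\,x'\cdot\nu(y)\le w_p(y)\le 3h/2.$$
Thus $\|x'\|\le3$ by (3.2).

For $(y,s)\in\mathcal A$ we have $\rho\le\ell(y)\le3\|\nu(y)\|_*$. So if $(y,s_1)$ and $(y,s_2)$ both lie in $\mathcal A$, then $|s_1-s_2|\le3h/\rho$. The sets
$$\mathcal A_j=\{(y,s-4jh/\rho):(y,s)\in\mathcal A\},\qquad j=1,2,\dots,$$
are therefore disjoint.

Suppose that $s>4kh/\rho$ on all of $\mathcal A$, for an integer $k\ge1$. By (i)–(iii) and the area formula,
$$k|E^*|\le k\int_{\mathcal A}J\le\sum_{j=1}^k\int_{\mathcal A_j}J\le|Dw(\Omega\cap3E)|\le C|E|\le C|E^*|.$$
Hence $k\le C$, which proves the lemma. ∎

*Proof of Proposition 3.1.* Take $p,y,s$ from Lemma 3.3. The vector field $-x-\ell(x)\beta(x)$ is bounded and tangent to $\partial\Omega$. Let $y(r)$ be its integral curve with $y(0)=y$.

By the boundary condition,
$$\beta\cdot Dw_p=\varphi-\beta\cdot(Du(0,t_0)+p)\quad\text{on }\partial\Omega.$$
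This function has Lipschitz constant at most $C$ and equals $-s$ at $y(0)$. By convexity, $Dw_p(x)\cdot x\ge w_p(x)>0$ on $\partial\Omega$. Consequently
$$\frac d{dr}w_p(y(r))\le\ell(y(r))\,(s+Cr).$$

Define $r_1$ by $\int_0^{r_1}\ell(y(r))\,dr=\sqrt{h\rho}$. Then $r_1\le\sqrt{h/\rho}\le C$. Also $s\le Ch/\rho\le C\sqrt{h/\rho}$. Integrating gives $w_p(y(r))\le Ch$ on $[0,r_1]$. By (3.2), $\|y(r)\|\le C$ there. Hence the vector
$$z=\int_0^{r_1}e^r\ell(y(r))\,\beta(y(r))\,dr=y(0)-e^{r_1}y(r_1)$$
satisfies $\|z\|\le C$ and $|z|\le C\sqrt{h\rho}$.

We next show that $z$ is transversal when $\rho$ is small. Let $\nu_0=\nu(0)$, so that $\overline\Omega\subset\{x\cdot\nu_0\ge-\rho\}$. Since $cE\subset\overline\Omega$ and $E=-E$, we have $|x\cdot\nu_0|\le C\rho\|x\|$ for all $x$. Thus $y(r)\cdot\nu_0\le C\rho$. The interior tangent ball at $y(r)$ lies in the same half-space, so
$$\delta_0\big(1-\nu(y(r))\cdot\nu_0\big)\le y(r)\cdot\nu_0+\rho\le C\rho.$$
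Therefore $|\nu(y(r))-\nu_0|\le C\sqrt\rho$. If $\rho\le\delta$ with $\delta$ small, then $\beta(y(r))\cdot\nu_0\ge\frac12$, and so $z\cdot\nu_0\ge\frac12\sqrt{h\rho}$.

Put $\hat z=z/(z\cdot\nu_0)$. Then $|\hat z|\le C$ and $\|\hat z\|\le C/\sqrt{h\rho}$. Lemma 3.2 gives $u_{\hat z\hat z}\le C/\rho$ at $(0,t_0)$. Since $\nu_0-\hat z$ is tangential and bounded, $u_{\nu_0\nu_0}\le C(1/\rho+\mu)$. Finally, $\lambda\le u_{\nu_0\nu_0}+(n-1)\mu$. ∎

## 4. The tangential estimate

**Proposition 4.1.** *We have $\mu\le C$ on $\{0\le d\le\delta\}\times[0,T]$.*

### 4.1. The comparison tensors

We choose parameters in the order
$$\alpha,\quad\alpha_1,\quad\psi_0,\quad A,\quad\varepsilon,\quad K.$$
Here $\alpha,\alpha_1,A,K$ are large constants and $\varepsilon\in(0,1)$ is small. The function $\psi_0\ge0$ is smooth on $[0,\delta]$, with
$$\psi_0(\delta)=0,\qquad e^{\psi_0(\delta/2)}\ge8C_1,\qquad \psi_0'(0)\text{ large}.$$
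During the proof, $C$ is independent of all these parameters. Constants $C'$ may depend on $\alpha,\alpha_1,\psi_0,A$, but not on $\varepsilon$ or $K$.

Set
$$\psi_*=A\omega+\alpha|Du|^2+\alpha_1G+C',\qquad \psi=\psi_*+\psi_0(d),\qquad \chi=\varepsilon(1-e^{-Kd}).$$
The additive constant is chosen so that $\psi_*\ge0$. Both weights are bounded by $C'$. By (2.2), if $A$ is large in terms of $\alpha_1$ and $\psi_0$, then

$$
\mathcal L\psi_*,\ \mathcal L\psi\ \ge\ 2\alpha\lambda+cA\mathcal T-C'. \tag{4.1}
$$

For every vector $z$ we also have

$$
|\psi_z|\le C'\big(|z|+\sqrt\lambda\,|z|_U\big). \tag{4.2}
$$

Let $\Lambda$ be the least number such that, for all $t\in[0,T]$,

$$
e^\psi\Pi-\chi\,\beta\otimes\beta\le\Lambda a\qquad\text{on }\{0\le d\le\delta\}, \tag{a}
$$

$$
2e^{\psi_*}I\le\Lambda a\qquad\text{on }\{d\ge\delta/2\}. \tag{b}
$$

We will bound $\Lambda$ independently of $T$. Below, $o(1)$ denotes a quantity that tends to zero as $\Lambda\to\infty$ with the parameters fixed, uniformly in $T$ and in the point considered. Put
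$$S=\Lambda e^{-\psi},\qquad \sigma=\chi/\Lambda,\qquad \Gamma=S^{-1}\Pi-\sigma\,\beta\otimes\beta.$$
Then $\Lambda/C'\le S\le\Lambda$, and (a) says that $P:=\Gamma-a\le0$.

We first record some consequences of (a), assuming $\Lambda\ge K$. Evaluating (a) on $U\tau$, for unit tangential $\tau$, gives
$$u_{\tau\tau}^2/S\le u_{\tau\tau}+\sigma u_{\beta\tau}^2\le(1+\sigma u_{\beta\beta})u_{\tau\tau}.$$
Thus $\mu\le S(1+\sigma u_{\beta\beta})\le S+C\varepsilon\lambda$. Insert this in Proposition 3.1, and note that $\sigma\le\varepsilon d$ and $\sigma S\le\varepsilon$. For small $\varepsilon$ we obtain, in turn,

$$
\lambda\le2C_1\left(\frac1d+S\right),\qquad \sigma\lambda\le4C_1\varepsilon,\qquad \mu\le2S. \tag{4.3}
$$

The last two inequalities also hold at $d=0$. Inequality (a) remains true if $\Lambda$ is increased. So (4.3) shows that a bound for $\Lambda$ proves the proposition.

Assume from now on that $\Lambda$ is large, and in particular that $S\ge K\ge1$. By minimality, equality holds in (a) or (b) at some point and in some nonzero direction.

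### 4.2. The easy cases

Equality at $t=0$ gives $\Lambda\le C'$. So assume $t>0$.

Equality in (a) at $d=\delta$ is impossible, by (b) and $\psi_0(\delta)=0$.

If equality holds in (b) at $d=\delta/2$, then (4.3) gives
$$\Lambda\le2e^{\psi_*}\lambda\le C'+4C_1e^{-\psi_0(\delta/2)}\Lambda\le C'+\Lambda/2.$$

If equality holds in (b) where $d>\delta/2$, then $\log u_{\xi\xi}+\psi_*$ has a maximum there for some $\xi$, and $\lambda\ge u_{\xi\xi}/|\xi|^2\ge\Lambda/C'$. By (2.3) and (4.1), $0\ge(2\alpha-C)\lambda-C'$. This bounds $\Lambda$ if $\alpha$ is large.

It remains to treat equality in (a) at a point with $0\le d<\delta$. There we have a vector $\zeta$ with
$$P\zeta=0,\qquad |\zeta|_a=1 .$$
Put $\xi=a\zeta=\Gamma\zeta$. Then $\zeta=U\xi$ and $|\xi|_U=1$.

### 4.3. Equality on the boundary

Here $\sigma=0$. So $\xi=\Pi\zeta/S$ is tangential and $|\xi|^2=1/S$. By (2.4) and (4.3),
$$|\zeta|^2\le CS,\qquad |\zeta\cdot\beta|\le C,\qquad |u_{\xi\xi\beta}|\le C(1+u_{\beta\beta}).$$
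Since $\beta$ points inwards,
$$
\begin{aligned}
0\ge(\partial_\beta P)(\zeta,\zeta)
&=\psi_\beta+S^{-1}(\partial_\beta\Pi)(\zeta,\zeta)-\frac{\varepsilon K}\Lambda(\zeta\cdot\beta)^2+u_{\xi\xi\beta}\\
&\ge\psi_\beta-C(1+u_{\beta\beta}).
\end{aligned}
$$
On the other hand, $\omega_\beta=0$ and (2.4) give
$$\psi_\beta\ge\psi_0'(0)+\alpha_1(u_{\beta\beta}-C)-C\alpha(1+u_{\beta\beta}).$$
This is a contradiction once $\alpha_1$ is large in terms of $\alpha$, and $\psi_0'(0)$ is large in terms of both. Neither choice involves $A$.

### 4.4. Equality where $0<d<\delta$

**Step 1: the tensor maximum principle.** Take a $U$-orthonormal basis $e_1=\xi,e_2,\dots,e_n$ at the point. Its dual basis is $\theta^k=Ue_k$, and $\theta^1=\zeta$. Define a linear map $B$ by $Bz=(\partial_z\Gamma)\zeta$, and let $B_{ki}=\theta^k\cdot Be_i$ be its matrix. With the symmetric matrix $X$ from (2.3), set
$$Y=X+B,\qquad N=X+B+B^{\mathsf T}.$$
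Differentiating $a=U^{-1}$ and using (2.3), we get
$$(\partial_{e_i}P)(\zeta,\theta^k)=Y_{ki},\qquad (\mathcal La)(\zeta,\zeta)=|X|^2-R.$$

Extend $\zeta$ to an affine, time-independent field $\tilde\zeta$ with
$$\partial_{e_i}\tilde\zeta=Z_i:=\sum_kY_{ki}\theta^k.$$
The function $P(\tilde\zeta,\tilde\zeta)$ is nonpositive and vanishes at our point. Since $P\zeta=0$, the first order condition gives $Y_{1i}=0$. In particular $N_{11}=B_{11}$. The second order condition, together with $P\ge-a-\sigma\beta\otimes\beta$, gives
$$
\begin{aligned}
0&\ge(\mathcal LP)(\zeta,\zeta)+4\sum_i(\partial_{e_i}P)(\zeta,Z_i)+2\sum_iP(Z_i,Z_i)\\
&\ge(\mathcal L\Gamma)(\zeta,\zeta)+R-|X|^2+2|Y|^2-2\sigma\sum_i(\beta\cdot Z_i)^2.
\end{aligned}
$$
Since $X$ is symmetric,
$$2|Y|^2-|X|^2=|N|^2-2\operatorname{tr}(B^2).$$
Since $Y=N-B^{\mathsf T}$, we have $\beta\cdot Z_i=\sum_kN_{ik}\,\theta^k\cdot\beta-\theta^i\cdot B\beta$. Hence
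$$\sum_i(\beta\cdot Z_i)^2\le2u_{\beta\beta}|N|^2+2|B\beta|_U^2.$$
By (4.3), $4\sigma u_{\beta\beta}\le C\varepsilon<1$. We conclude that

$$
0\ge(\mathcal L\Gamma)(\zeta,\zeta)+R+(1-C\varepsilon)B_{11}^2-2\operatorname{tr}(B^2)-4\sigma|B\beta|_U^2. \tag{4.4}
$$

**Step 2: the terms containing $B$.** Keeping $\zeta$ constant, define the functions
$$\zeta'=\Pi\zeta,\qquad m=\zeta\cdot\nu,\qquad b=\zeta\cdot\beta,\qquad \pi=|\zeta'|^2=|\zeta|^2-m^2.$$
At our point $|\zeta|^2\le\lambda$, so $\sigma b^2\le C\varepsilon$. Since $1=\Gamma(\zeta,\zeta)=\pi/S-\sigma b^2$,

$$
1\le\pi/S\le1+C\varepsilon\le2,\qquad \lambda\ge S. \tag{4.5}
$$

Put $\xi'=\zeta'/S$, so that $\xi=\xi'-\sigma b\beta$. By (4.3) and (4.5),
$$|\xi'|\le CS^{-1/2},\qquad|\xi'|_U\le2,\qquad|\xi|\le C.$$
Thus $|R|\le C\lambda$. By (4.2) and (4.3),

$$
|\psi_\xi|\le C'\sqrt\lambda,\qquad |\psi_\beta|\le C'\lambda,\qquad |\psi_{\xi'}-\psi_\xi|=\sigma|b\psi_\beta|\le C'\varepsilon\sqrt\lambda. \tag{4.6}
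$$

Write $Bz=\psi_z\xi'+B_0z$, where
$$B_0z=-S^{-1}\big(m\nu_z+(\zeta'\cdot\nu_z)\nu\big)-\partial_z(\sigma\beta\otimes\beta)\zeta.$$
The Euclidean operator norm of $B_0$ is $o(1)\sqrt\lambda$.

Because $\xi'$ is tangential, $\sigma_{\xi'}=0$. The vector $\nu_{\xi'}$ is also tangential, so $|\nu_{\xi'}|_U\le C\sqrt\mu\,|\xi'|\le C$. It follows that
$$|B_0\xi'|_U\le CS^{-1}\sqrt\lambda+C\sigma\lambda S^{-1/2}=o(1)\sqrt\lambda.$$
Moreover $|B_0\beta|_U=o(1)\lambda$. Hence
$$|B_0\xi|_U\le|B_0\xi'|_U+\sigma|b|\,|B_0\beta|_U=o(1)\sqrt\lambda.$$

Now
$$B_{11}=\frac\pi S\psi_\xi+\zeta\cdot B_0\xi,\qquad \operatorname{tr}(B^2)=\psi_{\xi'}^2+2D\psi\cdot B_0\xi'+\operatorname{tr}(B_0^2).$$
The bounds above, with (4.2), (4.5) and (4.6), give
$$|B_{11}^2-\psi_\xi^2|+|\operatorname{tr}(B^2)-\psi_\xi^2|\le(C'\varepsilon+o(1))\lambda.$$
Also $|B\beta|_U\le(C'+o(1))\lambda$, so $\sigma|B\beta|_U^2\le(C'\varepsilon+o(1))\lambda$. Therefore (4.4) yields

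$$
0\ge(\mathcal L\Gamma)(\zeta,\zeta)-\psi_\xi^2-(C+C'\varepsilon+o(1))\lambda. \tag{4.7}
$$

**Step 3: the term $\mathcal L\Gamma$.** Since $\Gamma(\zeta,\zeta)=\Lambda^{-1}e^\psi\pi-\sigma b^2$,

$$
(\mathcal L\Gamma)(\zeta,\zeta)=\frac\pi S\Big(\mathcal L\psi+\mathcal L\log\pi+|D(\psi+\log\pi)|_a^2\Big)-\mathcal L(\sigma b^2). \tag{4.8}
$$

In Euclidean coordinates, with $\nu_i=\partial_i\nu$,
$$\pi_i=-2m\,\zeta'\cdot\nu_i,\qquad a^{ij}\pi_{ij}=-2|\nu_{\zeta'}|_a^2-2m\,a^{ij}d_{ij\zeta'}+2m^2a^{ij}\nu_i\cdot\nu_j.$$
In particular $|D\log\pi|\le C\sqrt{\lambda/S}=o(1)\sqrt\lambda$. Hence

$$
|D(\psi+\log\pi)|_a^2\ge(\psi_\xi+\pi_\xi/\pi)^2\ge\psi_\xi^2-o(1)\lambda. \tag{4.9}
$$

By (2.1), the inequality $\mathcal H\le C\mathcal T$ and Young's inequality,

$$
\mathcal L\log\pi\ge-C\mathcal T-C\frac{m^2}S\mathcal H-o(1)\lambda. \tag{4.10}
$$

The ratio $m^2/S$ is not known to be bounded. The negative part of $\Gamma$ is there to absorb this term.

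Regard $\sigma$ as a function of $d$. Then $\sigma'>0>\sigma''$ and $\sigma'=o(1)$. Also
$$\sigma'^2/|\sigma''|\le\varepsilon/\Lambda\le1/S.$$
We compute
$$-\mathcal L(\sigma b^2)=b^2\big(\sigma'\mathcal H+|\sigma''|\,|\nu|_a^2+\sigma'F_p\cdot\nu\big)-4\sigma'b\,a(\nu,Db)-\sigma\mathcal L(b^2).$$
Here $|\sigma\mathcal L(b^2)|\le C\sigma\lambda\mathcal T\le C\mathcal T$, and
$$4\sigma'|b\,a(\nu,Db)|\le|\sigma''|\,b^2|\nu|_a^2+\frac4S|Db|_a^2.$$
Differentiating $\beta\cdot\nu=1$ gives $b_i=\zeta'\cdot\partial_i\beta-m\,\beta\cdot\nu_i$. So $|Db|_a^2\le C(S\mathcal T+m^2\mathcal H)$ by (2.1). Thus

$$
-\mathcal L(\sigma b^2)\ge\sigma'b^2\mathcal H-C\mathcal T-C\frac{m^2}S\mathcal H-o(1)\lambda. \tag{4.11}
$$

**Step 4: conclusion.** Since $m=b-\zeta'\cdot\beta$, we have $m^2\le2b^2+CS$. Combine (4.1), (4.5) and (4.7)–(4.11). The terms $\psi_\xi^2$ cancel, and we obtain

$$
0\ge\big(2\alpha-C-C'\varepsilon-o(1)\big)\lambda+(cA-C)\mathcal T+(S\sigma'-C_2)\frac{b^2}S\mathcal H-C'. \tag{4.12}
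$$

Here $S\sigma'=\varepsilon Ke^{-Kd-\psi}$. Since $\psi\le C'$, we can choose $K$, last of all, so that $\varepsilon Ke^{-1-\psi}\ge C_2$.

- If $Kd\le1$, the term containing $\mathcal H$ is nonnegative.
- If $Kd>1$, then (4.3) gives $\lambda\le2C_1(K+S)\le4C_1S$. So $b^2/S\le C$, and the term containing $\mathcal H$ is at least $-C\mathcal T$, with $C$ independent of $K$.

Take $\alpha$ and $A$ large enough to dominate the constants $C$, and take $\varepsilon$ so small that $C'\varepsilon\le1$. This respects the stated order of the parameters. For large $\Lambda$, (4.12) then gives $\lambda\le C'$. Since $\lambda\ge S\ge\Lambda/C'$, this bounds $\Lambda$ and proves Proposition 4.1. ∎

## 5. The full second derivative estimate

**Proposition 5.1.** *We have $cI\le D^2u\le CI$ on $\overline\Omega\times[0,T]$.*

*Proof.* By Proposition 4.1 and the min-max principle, all eigenvalues of $U$ except the largest are bounded in the strip $\{0\le d\le\delta\}$. Since $\det U\ge c$, in this strip

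$$
\mathcal T\le C\lambda\le C(1+u_{\beta\beta}). \tag{5.1}
$$

Consider $H=e^{kG}-1-Nd$ in the strip, with constants $1\ll k\ll N$. Then $H=0$ on $\partial\Omega$ and $H\le0$ at $t=0$. For large $N$, also $H\le0$ on $\{d=\delta\}$.

Suppose that $H$ has a positive maximum. At that point $ke^{kG}DG=N\nu$. So $G_\beta=g$, where $g=Ne^{-kG}/k$. If $N$ is large in terms of $k$, then $g\ge1$ and $u_{\beta\beta}=g+O(1)\le2g$. Hence
$$\mathcal T\le Cg,\qquad |DG|_a^2\ge G_\beta^2/u_{\beta\beta}\ge g/2.$$
Concavity of $d$ gives $\mathcal Ld\le C$. Thus
$$0\ge\mathcal LH=ke^{kG}\big(\mathcal LG+k|DG|_a^2-g\,\mathcal Ld\big)\ge ke^{kG}g\,(k/2-C).$$
This is false for large $k$. So $H\le0$, and therefore $kG_\beta\le N$ on $\partial\Omega$. By (5.1), $\lambda\le C$ on $\partial\Omega$.

Finally, maximize $\log u_{\xi\xi}+\alpha|Du|^2$ over $\overline\Omega\times[0,T]$ and unit vectors $\xi$. For large $\alpha$, (2.2) and (2.3) bound $\lambda$ at an interior maximum with $t>0$. Hence $U\le CI$ everywhere. The lower bound follows from $\det U\ge c$. ∎

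## 6. Proofs of Theorem 1 and Corollary 3

We use two standard facts, as in [SS, SSm]. Neither requires convexity of $\Omega$.

- For admissible data, (P) has a strictly convex solution in $C^{2,1}$ for a short time, smooth for $t>0$. This follows from linear Schauder theory and the inverse function theorem. The solution is unique by the maximum principle.
- Suppose that $u_t$ and $Du$ are bounded and $cI\le D^2u\le CI$. Then the equation is uniformly parabolic and concave in $D^2u$. The Evans–Krylov estimates for oblique problems and Schauder theory [Lb] bound all derivatives of $u$ of positive order on $\overline\Omega\times\{t\ge t_1\}$, for each $t_1>0$. These bounds are uniform in time, because the equation and the boundary condition are invariant under adding constants to $u$.

*Proof of Theorem 1.* By Lemma 2.1, Proposition 5.1 and these facts, the solution exists for all time. The coefficients of $\mathcal L$ are bounded in every $C^k$ for $t\ge\frac12$.

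Since $\mathcal Lu_t=0$ and $D_\beta u_t=0$, the spatial maximum of $u_t$ is nonincreasing and its minimum is nondecreasing. We claim that for some $\vartheta<1$,
$$\operatorname{osc}u_t(\cdot,t+1)\le\vartheta\operatorname{osc}u_t(\cdot,t)\qquad(t\ge1).$$
Otherwise the ratio of these oscillations tends to $1$ along a sequence $t_j\ge1$. The functions
$$z_j(x,t)=\frac{u_t(x,t_j+t)-\min u_t(\cdot,t_j)}{\operatorname{osc}u_t(\cdot,t_j)}$$
take values in $[0,1]$ for $t\ge0$. By Schauder estimates, a subsequence converges smoothly on $\overline\Omega\times[\frac12,1]$, as do the coefficients. The limit $z$ solves a uniformly parabolic equation without zeroth order term, with $z_\beta=0$. It takes both extreme values $0$ and $1$ at $t=1$. This contradicts the strong maximum principle and Hopf's lemma.

It follows that $|u_t-v|\le Ce^{-\gamma t}$ for some $v\in\mathbb R$ and $\gamma>0$. Schauder estimates give the same decay in every $C^k$. Integrating in time, we find that $u-vt$ converges at this rate to a smooth strictly convex function $u_\infty$. The pair $(v,u_\infty)$ solves (E). ∎

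From now on, modify $d$ away from the boundary so that it is smooth on $\overline\Omega$ and positive in $\Omega$. The next lemma does not require convexity of $\Omega$.

**Lemma 6.1.** *Let $\tilde u\in C^\infty(\overline\Omega)$ be strictly convex and let $\varphi\in C^\infty(\partial\Omega)$. Suppose that on $\partial\Omega$*
$$q:=\tilde u_\beta-\varphi>0,\qquad D^2\tilde u-qD^2d>0.$$
*Then there is $u_0$ such that $(\varphi,u_0)$ is admissible.*

*Proof.* Extend $q$ to a smooth positive function on $\overline\Omega$. Set $u_0=\tilde u-q(1-e^{-kd})/k$. Then $D_\beta u_0=\varphi$. Since $kq\,d_z^2-2q_zd_z\ge-q_z^2/(kq)$, direct differentiation gives
$$D^2u_0\ge D^2\tilde u-e^{-kd}qD^2d-\frac CkI.$$
In a fixed neighbourhood of $\partial\Omega$, the matrix $D^2\tilde u-e^{-kd}qD^2d$ is a convex combination of two uniformly positive definite matrices. Elsewhere it tends uniformly to $D^2\tilde u$ as $k\to\infty$. So $u_0$ is strictly convex for large $k$. ∎

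*Proof of Corollary 3.* Necessity is clear. For sufficiency, apply Lemma 6.1 to $\underline u+\epsilon d$ with $\epsilon>0$ small, using $D^2d\le0$ on $\partial\Omega$. Then apply Theorem 1. If $\varphi<0$, a small multiple of $|x|^2$ serves as $\underline u$.

Let $(v_1,u_1)$ and $(v_2,u_2)$ be solutions with $v_1\ge v_2$. Then $u_1-u_2$ is a subsolution of a linear elliptic equation without zeroth order term, and its $\beta$-derivative vanishes. By the strong maximum principle and Hopf's lemma it is constant. Hence also $v_1=v_2$. ∎

## 7. Non-convex domains: proof of Theorem 2

A bounded connected smooth domain with nonnegative principal curvatures is convex. So we may assume that $0\in\partial\Omega$ and that, for some $\kappa>0$, every boundary point near $0$ has a unit tangent $\tau$ with $d_{\tau\tau}\ge\kappa$.

Extend $F=\log f$ smoothly to all $x\in\mathbb R^n$, and apply Theorem 1 on a ball containing $\overline\Omega$. This gives a smooth strictly convex function $\hat u$ and a number $\hat v$ with
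$$\log\det D^2\hat u-F(x,D\hat u)=\hat v\quad\text{on }\overline\Omega.$$
Let $(\hat u^{ij})=(D^2\hat u)^{-1}$, and put
$$L=\hat u^{ij}\partial_{ij}-F_{p_k}(x,D\hat u)\partial_k,\qquad M=\frac{1+\sup|D^2\hat u|}\kappa .$$

**Step 1: a family of admissible data.** We claim that for small $r>0$ the function

$$
\varphi=\hat u_\beta-M\theta \tag{7.1}
$$

belongs to an admissible pair, for every smooth $\theta:\partial\Omega\to[0,1]$ that vanishes outside $B_{2r}$.

The function $r\sqrt{r^2+|x|^2}$ is convex and has gradient at most $r$. Its Hessian is at least $5^{-3/2}I$ on $B_{2r}$. Put
$$N=5^{3/2}M\sup|D^2d|,\qquad N'=1+N\sup|\beta|,$$
$$\tilde u=\hat u+Nr\sqrt{r^2+|x|^2}+N'rd.$$
Then $q=\tilde u_\beta-\varphi$ satisfies $M\theta+r\le q\le M\theta+2N'r$. Both $D^2\tilde u$ in $\Omega$ and $D^2\tilde u-qD^2d$ on $\partial\Omega$ are at least $D^2\hat u-CrI$, with $C$ independent of $r$ and $\theta$. Lemma 6.1 proves the claim.

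Fix such an $r$. Take it small enough that the curvature condition holds on $\partial\Omega\cap B_{2r}$, and that $\Pi x\ne0$ for all $x\in\partial\Omega$ with $0<|x|\le2r$.

**Step 2: a barrier.** Choose a smooth function $\eta\ge0$ on $\partial\Omega$, not identically zero and supported in $B_r$. By linear elliptic theory [GT, Chapter 6], there are smooth functions $W_0$ and $H$ with
$$LW_0=-1\ \text{ in }\Omega,\qquad D_\beta W_0-\eta W_0=-1\ \text{ on }\partial\Omega,$$
$$LH=0\ \text{ in }\Omega,\qquad H=|x|^2-r^2\ \text{ on }\partial\Omega.$$
Fix $c_0>0$ with $c_0|H_\beta|\le\frac12$ on $\partial\Omega$. For $0<s<r^2$ let
$$W=W_0-c_0\sqrt{H^2+s^2}.$$
With constants independent of $s$, we have
$$LW\le-1,\qquad |DW|\le C,\qquad W_\beta\le-\tfrac12\ \text{ on }\partial\Omega\setminus B_r,$$

$$
D^2W\le CI-\frac{c_0s^2}{(H^2+s^2)^{3/2}}\,DH\otimes DH. \tag{7.2}
$$

In (7.1), choose $\theta=1$ where $H\le0$ and $\theta=0$ where $H\ge s$. We will choose first a small $\epsilon>0$ and then a small $s$. Both choices depend only on the objects already fixed.

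**Step 3: nonexistence.** Suppose that $(v,u)$ is a strictly convex $C^2(\overline\Omega)$ solution of (E) with this $\varphi$. Let $w=u-\hat u$, so that $w_\beta=-M\theta\le0$.

At a minimum point of $w$ we have $Dw=0$. At a boundary minimum this holds because $Dw=w_\beta\nu$ there, with $w_\beta\ge0$. Hence $D^2w\ge0$ at the minimum point, and the equations give $v\ge\hat v$.

Now consider a maximum point of $w-\epsilon W$. If it is interior, then $Dw=\epsilon DW$ and $D^2w\le\epsilon D^2W$. Concavity of $\log\det$ gives
$$0\le v-\hat v\le\epsilon LW+C\epsilon^2\le-\epsilon+C\epsilon^2.$$
This is false for small $\epsilon$.

So the maximum lies on $\partial\Omega$. There $D(w-\epsilon W)=-Q\nu$, where $Q=M\theta+\epsilon W_\beta\ge0$. The second derivative test along the boundary gives, for every unit tangent $\tau$,

$$
0<u_{\tau\tau}\le\hat u_{\tau\tau}+\epsilon W_{\tau\tau}-Q\,d_{\tau\tau}. \tag{7.3}
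$$

There are three cases.

- If $H\ge s$, then $\theta=0$ and $W_\beta\le-\frac12$. This contradicts $Q\ge0$.
- If $H\le0$, then $\theta=1$. Choose $\tau$ with $d_{\tau\tau}\ge\kappa$. By (7.2) and the choice of $M$, the right side of (7.3) is at most $C\epsilon-1$. This is negative for small $\epsilon$.
- If $0<H<s$, choose $\tau=\Pi x/|\Pi x|$, so that $|H_\tau|\ge c$. By (7.2), the right side of (7.3) is at most $C-c\epsilon/s$. This is negative for small $s$.

Each case is impossible. Hence (E) has no strictly convex solution in $C^2(\overline\Omega)$.

**Step 4: the flow.** Let $u$ solve (P) for the admissible pair given by Step 1. Suppose that $D^2u$ is bounded on the maximal existence interval.

The bound for $u_t$ in Lemma 2.1 does not use convexity of $\Omega$. At a spatial maximum of $u-u_0$ we have $Du=Du_0$; on the boundary this follows from the boundary condition. Together with the Hessian bound, this bounds $Du$ everywhere. The equation then gives $D^2u\ge cI$.

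The argument of Section 6 now applies and produces a strictly convex solution of (E). This contradicts Step 3. ∎
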